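\documentclass[prb,preprint,eqsecnum]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Reaction field and magnetic relaxation in finite two-dimensional nanoparticle ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the slow relaxation of finite planar ensembles of ferromagnetic nanoparticles with perpendicular easy axes from the coupled stochastic Landau-Lifshitz equations, retaining the whole dipolar interaction. A reversing moment tilts its neighbors, and their reaction field lowers its barrier. We bound the barriers from both sides, uniformly in the number of particles, and prove that the usual local-field rates overestimate the lifetimes by a factor exponential in the inverse temperature. For weak interaction we find the corrected rates in closed form and prove that they reproduce the relaxation law at all times. Contrary to the local-field prediction, at low temperatures an ensemble above a temperature-independent size begins to relax earlier than mean-field theory allows.
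\end{abstract}

\maketitle

\section{Introduction}

Arrays of single-domain particles lose their magnetization through thermally activated reversals of individual moments, and the dipolar interaction strongly affects this process. The reversals are so rare that the stochastic Landau-Lifshitz equations cannot be integrated over the times of interest. One therefore replaces them by a jump process between discrete states. The resulting relaxation law is only as good as the jump rates, which for an isolated particle were found by Brown.\cite{B63}

Two-dimensional ensembles with perpendicular easy axes offer the simplest test of this procedure. Lottis, White, and Dahlberg\cite{LWD} treated them in the mean-field approximation, and Denisov and Trohidou\cite{DT} added the fluctuations of the dipolar field. Denisov, Lyutyy, and Trohidou\cite{DLT} then built a simulation method that includes correlations and finite size. They gave each moment Brown's rate in the local field of the other moments, held along their easy axes. One of their main conclusions was that a finite ensemble always starts to relax more slowly than the infinite mean-field one, because its dipolar fields are weaker.

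Single-particle barriers in a given local field remain the working tool of master-equation and kinetic Monte Carlo studies.\cite{Hov,Haq} The analytical refinements are perturbative. J\"onsson and Garc\'ia-Palacios\cite{JGP} included the transverse dipolar field for interaction energies below the thermal energy, and Ledue \emph{et al.}\cite{Led} recently obtained the rate for chains to first order in the interaction. Saddle points of the coupled system have been studied for two particles,\cite{CZB} and simulations of artificial spin ice show barriers below the static estimate.\cite{Kor,Leo} Convergence of a diffusion to a jump process has been proved for a fixed energy landscape with nondegenerate saddle points.\cite{LS} In a perpendicular array, however, the passes between minima are almost degenerate rings. We know of no derivation that controls the barriers of an array of arbitrary size or determines when the local-field rates are correct.

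Those rates omit the following effect. A moment passing through the lattice plane creates an in-plane field that tilts its neighbors. They act back on it, in the manner of Onsager's reaction field.\cite{O36} The change of the barrier is only of second order in the interaction, but in the rate it is divided by the temperature.

In this paper we take this effect into account rigorously. Let $a$ be the anisotropy barrier in units of the thermal energy, and let $\kappa$ be the ratio of the nearest-neighbor dipolar field to the anisotropy field. For $\kappa\le1/28$, a range that contains the ensembles of Ref.~\onlinecite{DLT}, we find all energy minima and show that the barriers are those of a particle with reduced anisotropy [Eq.~(\ref{barrier})]. These barriers fix the lifetimes as $a\to\infty$, at any damping [Eq.~(\ref{life})]. When also $a\kappa^3\to0$, we prove that the whole relaxation curve is that of a jump process with explicit rates [Eqs.~(\ref{rate}) and (\ref{law})]. Far from the edges these rates exceed the local-field ones by the factor $\exp(11.647a\kappa^2)$. Finally, we show that the reaction field reverses the above conclusion about finite ensembles.

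Section~II deals with the minima, saddle points, and barriers of the energy. In Sec.~III we derive the lifetimes, the rates, and the relaxation law, and compare them with the earlier theories. Section~IV contains the conclusions.

\section{Energy of the ensemble}

Let $N\ge2$ identical spherical particles occupy an arbitrary finite set of sites of a square lattice with spacing $d$. Each has a moment of magnitude $m$, an anisotropy field $H_a$, and an easy axis along the normal $z$. We measure lengths in units of $d$ and energies in units of $mH_a$, and put
\[
\kappa=m/(H_ad^3),\qquad a=mH_a/(2k_BT).
\]
The unit vector along the $i$th moment is $\mathbf s_i=(\mathbf u_i,z_i)$, with $\mathbf u_i$ its in-plane part. The energy is
\begin{equation}
E=\frac12\sum_i|\mathbf u_i|^2+\frac\kappa2\sum_{i\ne j}\left(J_{ij}z_iz_j+\mathbf u_i\cdot D_{ij}\mathbf u_j\right).
\end{equation}
Here $J_{ij}=r_{ij}^{-3}$, $D_{ij}=J_{ij}(1-3\mathbf n_{ij}\mathbf n_{ij})$, and $r_{ij}\mathbf n_{ij}$ is the vector joining the two sites. The effective field is
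\begin{equation}
\mathbf H_i=(\mathbf f_i,\,z_i+h_i),\qquad
\mathbf f_i=-\kappa\sum_{j\ne i}D_{ij}\mathbf u_j,\qquad
h_i=-\kappa\sum_{j\ne i}J_{ij}z_j.
\label{field}
\end{equation}
We shall need two sums over the infinite lattice, $S=\sum r^{-3}\approx9.0336$ and $g=\frac52\sum r^{-6}\approx11.647$. With $\xi=S\kappa$ we have $|h_i|\le\xi$. Throughout we assume
\begin{equation}
\kappa\le1/28,\quad\text{so that}\quad\xi<0.3227,\quad8\kappa<0.2858,\quad\kappa\sqrt g<0.122.
\end{equation}

A collinear state is a set of signs $\sigma=(\sigma_1,\dots,\sigma_N)$, with $z_j=\sigma_j$. Reversal of its $i$th moment gives the state $\sigma^i$. We denote by $b_i$ the value of $h_i$ in the state $\sigma$ and put $p_i=1+\sigma_ib_i$. In the time unit $1/(\lambda\gamma H_a)$, where $\lambda$ is the damping parameter and $\gamma$ the gyromagnetic ratio, the local-field rate of Ref.~\onlinecite{DLT} is
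\begin{equation}
w_i^0(\sigma)=\sqrt{a/\pi}\,(1-b_i^2)\,p_i\,e^{-ap_i^2}.
\label{brown}
\end{equation}

The in-plane interaction enters through the $2\times2$ matrix
\[
G_i=\sum_{j\ne i}D_{ij}^2=\sum_{j\ne i}r_{ij}^{-6}(1+3\mathbf n_{ij}\mathbf n_{ij}).
\]
If $\varphi_{ij}$ is the azimuth of $\mathbf n_{ij}$, its eigenvalues are $\alpha_i\pm\beta_i$, where
\begin{equation}
\alpha_i=\frac52\sum_{j\ne i}r_{ij}^{-6},\qquad
\beta_i=\frac32\Big|\sum_{j\ne i}r_{ij}^{-6}e^{2\mathrm i\varphi_{ij}}\Big|.
\end{equation}
The terms of $G_i$ are positive matrices, and on the full lattice they sum to $g$ times the identity. Hence $g_i\equiv\alpha_i+\beta_i\le g$.

For any set of sites we also have, with $\|\mathbf u\|^2=\sum_j|\mathbf u_j|^2$,
\begin{equation}
-8\|\mathbf u\|^2\le\sum_{j\ne k}\mathbf u_j\cdot D_{jk}\mathbf u_k\le\tfrac32S\|\mathbf u\|^2.
\label{Dbound}
\end{equation}
The left inequality follows from an argument of Onsager.\cite{O39} Uniformly magnetized spheres of unit diameter interact as point dipoles, each has the self-energy $4|\mathbf u_j|^2$, and their total magnetostatic energy is nonnegative. For the right inequality, bound each term by the mean of the quadratic form $J_{jk}(1+\mathbf n_{jk}\mathbf n_{jk})$ at $\mathbf u_j$ and at $\mathbf u_k$. On the full lattice these forms sum to $3S/2$ times the identity.

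\subsection{Minima and saddle points}

At a stationary point of $E$ there are numbers $\nu_j$ such that
\begin{equation}
\mathbf f_j=\nu_j\mathbf u_j,\qquad z_j+h_j=\nu_jz_j.
\label{stat}
\end{equation}
The second derivative of $E$ along the meridian of the $j$th moment is $c_j=\nu_j-1+z_j^2$. The mixed derivative along the meridians of two moments is at most $2\kappa$ in modulus.

Suppose that the Hessian has at most one negative eigenvalue. Then $c_j\ge-2\kappa$ for all $j$ with at most one exception, since two exceptions would give a negative definite $2\times2$ block. Every nonexceptional moment has $\nu_j>1/2$. Indeed, if $|z_j|\le0.65$, then $\nu_j\ge1-0.65^2-2\kappa>1/2$. Otherwise Eq.~(\ref{stat}) gives $\nu_j\ge1-\xi/0.65>1/2$.

If there is no exception, as at a local minimum, then
\[
\tfrac12\|\mathbf u\|^2\le\sum_j\mathbf u_j\cdot\mathbf f_j\le8\kappa\|\mathbf u\|^2,
\]
so $\mathbf u=0$. Conversely, at a collinear state the Hessian is $\mathrm{diag}(p_j)+\kappa D\ge1-\xi-8\kappa>0$. Thus \emph{the local minima of $E$ are exactly the $2^N$ collinear states.}

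Now let the $i$th moment be exceptional. A prime will indicate that this moment is omitted. By Eq.~(\ref{Dbound}) and the Cauchy inequality, any configuration satisfies
\begin{equation}
{\sum_j}'\mathbf u_j\cdot\mathbf f_j\le8\kappa\|\mathbf u'\|^2+\kappa\sqrt g\,\|\mathbf u'\|.
\label{uf}
\end{equation}
At our stationary point this gives $\|\mathbf u'\|\le\kappa\sqrt g/(\frac12-8\kappa)<0.57$. The product $\Pi=\prod_j'|z_j|$ obeys $\Pi^2\ge1-\|\mathbf u'\|^2$. The point therefore lies in the interior of one of the tubes
\begin{equation}
\mathcal T_i(\sigma)=\{\sigma_jz_j>0\text{ for }j\ne i,\ \ \Pi\ge4/5\},
\end{equation}
in which $\mathbf s_i$ is arbitrary. The only collinear states in this tube are $\sigma$ and $\sigma^i$.

Steepest descent cannot leave a tube. Along it $\dot z_j=(1-z_j^2)(z_j+h_j)-z_j\mathbf u_j\cdot\mathbf f_j$. On the boundary $\Pi=4/5$ we have $|z_j|\ge4/5$ and $\|\mathbf u'\|\ge3/5$, so Eq.~(\ref{uf}) yields
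\begin{equation}
\frac{d\ln\Pi}{dt}\ge\|\mathbf u'\|\left[\tfrac35\left(1-\tfrac54\xi-8\kappa\right)-\kappa\sqrt g\right]>0.
\label{inward}
\end{equation}

Call the maximum of $E$ on a path its height. Let $E(\sigma)+B_i(\sigma)/2$ be the least height of a path from $\sigma$ to $\sigma^i$ inside $\mathcal T_i(\sigma)$. The barrier in thermal units is then $aB_i(\sigma)$.

To see that no other passes matter, approximate $E$ in the $C^2$ norm by a function with nondegenerate stationary points that equals $E$ near the collinear states. By compactness, a close approximation has the same minima, has all its saddles of index one inside tubes, and obeys the inward condition (\ref{inward}). As the energy level rises, components of a sublevel set appear at minima and merge only at saddles of index one.\cite{Mil}

Take such a merging saddle in $\mathcal T_i(\sigma)$. For each of its two descending sides, minimize the function over the part of the tube that is connected to that side below the saddle level. The inward condition excludes a minimum on the boundary, so we reach $\sigma$ or $\sigma^i$. Since the saddle merges distinct components, it joins $\sigma$ to $\sigma^i$ inside the tube. Letting the approximation tend to $E$, we conclude that \emph{the least height of a path between any two collinear states is realized by a sequence of single reversals with the barriers $B_i$.}

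\subsection{Heights of the barriers}

With $y_j=1-\sigma_jz_j$, so that $|\mathbf u_j|^2=2y_j-y_j^2$, the energy takes the exact form
\begin{equation}
E-E(\sigma)=\sum_j\left(p_jy_j-\tfrac12y_j^2\right)
+\frac\kappa2\sum_{j\ne k}\left(\sigma_j\sigma_kJ_{jk}y_jy_k+\mathbf u_j\cdot D_{jk}\mathbf u_k\right).
\label{exact}
\end{equation}
In $\mathcal T_i(\sigma)$ we separate the $i$th moment:
\begin{equation}
E-E(\sigma)=p_iy_i-\tfrac12y_i^2+\kappa{\sum_j}'\mathbf u_j\cdot D_{ji}\mathbf u_i+E'.
\label{split}
\end{equation}
The remainder $E'$ consists of the anisotropy energy $\|\mathbf u'\|^2/2$, the in-plane interaction among the other moments, and the change that their tilts produce in the $J$ term.

Tilting the $j$th moment changes each product $z_jz_k$ by at most $y_j$. Since $y_j=|\mathbf u_j|^2/(1+|z_j|)\le\frac59|\mathbf u_j|^2$ in the tube, the last contribution is at most $\frac59\xi\|\mathbf u'\|^2$ in modulus. With Eq.~(\ref{Dbound}) we get
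\begin{equation}
\tfrac12k_-\|\mathbf u'\|^2\le E'\le\tfrac12k_+\|\mathbf u'\|^2,\qquad k_-=1-19\kappa,\quad k_+=1+24\kappa.
\label{stiff}
\end{equation}

Completing the square in $\mathbf u'$, we find that throughout the tube $E-E(\sigma)$ is at least
\begin{equation}
p_iy_i-\tfrac12y_i^2-\tfrac12q|\mathbf u_i|^2=(p_i-q)y_i-\tfrac12(1-q)y_i^2,
\label{profile}
\end{equation}
with $q=\kappa^2g_i/k_-<0.047$. For a bound in the other direction, direct $\mathbf u_i$ along the leading eigenvector of $G_i$ and set $\mathbf u_j=-\kappa D_{ji}\mathbf u_i/k_+$. This path stays in the tube, and on it $E-E(\sigma)$ is at most (\ref{profile}) with $q=\kappa^2g_i/k_+$.

On every path $y_i$ runs from 0 to 2. The maximum of (\ref{profile}) on this interval is $(p_i-q)^2/[2(1-q)]$, which decreases with $q$. Hence, \emph{for every $N$, $\sigma$, and $i$,}
\begin{equation}
B_i(\sigma)=\frac{(1+\sigma_ib_i-q_i)^2}{1-q_i},\qquad
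\frac{\kappa^2g_i}{1+24\kappa}\le q_i\le\frac{\kappa^2g_i}{1-19\kappa}.
\label{barrier}
\end{equation}
This is the barrier of an isolated particle whose anisotropy field has been reduced by the reaction field $q_iH_a$. It lies strictly below the local-field value $p_i^2$. The difference is $\kappa^2g_i+O(\kappa^3)$, uniformly in the size, shape, and state of the ensemble.

\section{Slow relaxation}

We use the stochastic Landau-Lifshitz equations of Ref.~\onlinecite{DLT} with the full field (\ref{field}). Their backward Fokker-Planck operator is
\begin{equation}
\mathcal L=\sum_i\left[\frac1{2a}\nabla_i^2+\left(\mathbf H_i-\lambda^{-1}\mathbf s_i\times\mathbf H_i\right)\cdot\nabla_i\right],
\end{equation}
where $\nabla_i$ is the gradient on the unit sphere. The measure $d\mu=e^{-2aE}\prod_id\mathbf s_i$ is stationary, and norms of functions refer to $L^2(\mu)$. The adjoint $\mathcal L^*$ differs from $\mathcal L$ by the sign of $\lambda$. Integration by parts gives
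\begin{equation}
-\int F\mathcal L\Phi\,d\mu=\frac1{2a}\sum_i\int\left[\nabla_iF\cdot\nabla_i\Phi-\lambda^{-1}\mathbf s_i\cdot(\nabla_iF\times\nabla_i\Phi)\right]d\mu.
\end{equation}
For real $F=\Phi$ the precession drops out, and we call the result $\mathcal E(\Phi)$. The form is sectorial, with an angle depending only on $\lambda$. Therefore\cite{Kato} $\|\mathcal L^*e^{t\mathcal L^*}\|\le C/t$. Here and below, $C$ denotes constants independent of $a$.

The well $U_\sigma$ is the set where $\sigma_jz_j\ge1-\eta$ for all $j$. We fix $\eta$ so small that $(1-\eta)^N\ge4/5$ and that $E$ increases along every ray from the center of each well. As in Ref.~\onlinecite{DLT}, the ensemble starts in quasiequilibrium, that is, with the distribution $\mu$ restricted to a well. Its distribution at any later time is then bounded by $\mu/\mu(U_\sigma)$.

The reduced magnetization is $\rho(t)=N^{-1}\sum_j\langle\mathrm{sgn}\,z_j(t)\rangle$ for a start in the saturated state $\uparrow$. In all limits $a\to\infty$ below, $\lambda>0$ and the set of sites are fixed.

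\subsection{Lifetimes at fixed interaction}

Let $\kappa$ be fixed. Put $B=B(\sigma)=\min_iB_i(\sigma)$, and let $\tau_\sigma$ be the time at which an ensemble started in $U_\sigma$ first enters another well. We bound $\tau_\sigma$ from both sides, with $\delta>0$ arbitrarily small.

Let $\mathcal C$ be the component of $\{E<E(\sigma)+B/2-\delta\}$ containing $\sigma$. By Sec.~II\,A it meets no other well. Inside $\mathcal C$ take a smooth function $F$ of $E$ that rises from 0 to 1 as $E-E(\sigma)$ goes from $B/2-3\delta$ to $B/2-2\delta$. Set $F=1$ outside $\mathcal C$. By Dynkin's formula, the probability of leaving $\mathcal C$ before time $t$ is at most
\begin{equation}
o(1)+\frac{t}{\mu(U_\sigma)}\int|\mathcal LF|\,d\mu\le o(1)+t\,e^{-a(B-6\delta)+o(a)}.
\label{lower}
\end{equation}

For the opposite bound we use the path argument of Holley, Kusuoka, and Stroock.\cite{HKS} Suppose that balls $\mathcal B_0$ and $\mathcal B_1$ are joined by a finite chain of overlapping balls on which $E\le H$. The ordinary Poincar\'e inequality in each ball gives
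\begin{equation}
\int_{\mathcal B_0}\Phi^2\prod_i d\mathbf s_i\le C\int_{\mathcal B_1}\Phi^2\prod_i d\mathbf s_i+Ca\,e^{2aH}\mathcal E(\Phi).
\label{chain}
\end{equation}
Any configuration $X$ can be joined to a local minimum by a path of height at most $E(X)+\delta$. If that minimum is $\sigma$, we continue over its lowest barrier. Thus $X$ can be joined to a collinear state other than $\sigma$ at a height at most $E(X)+B/2+2\delta$.

Cover the configuration space by finitely many balls on which $E$ varies by less than $\delta$, and apply (\ref{chain}) to each. If $\Phi$ vanishes on all the other wells, we obtain $\|\Phi\|^2\le e^{a(B+C\delta)}\mathcal E(\Phi)$. For the process absorbed in those wells, this bounds the decay of the norm of the density, and so
\[
\mathrm{Prob}(\tau_\sigma>t)\le e^{Ca}\exp\left[-te^{-a(B+C\delta)}\right].
\]
Together with (\ref{lower}), this proves that \emph{for every $\lambda>0$ and $\kappa\le1/28$,}
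\begin{equation}
a^{-1}\ln\tau_\sigma\to\min_iB_i(\sigma)\quad\text{in probability.}
\label{life}
\end{equation}
The rates (\ref{brown}) give $\min_ip_i^2$ instead, so they overestimate every lifetime exponentially.

We next show that the escape is visible in $\rho$. Take $\sigma={\uparrow}$, and let $U^+$ be the region where all $z_j>0$. There Eqs.~(\ref{Dbound}) and (\ref{exact}) give
\[
E-E(\uparrow)\ge\left(\tfrac12-\xi-4\kappa\right)\sum_jy_j\ge0.03\sum_jy_j,
\]
so $\mu(U^+)/\mu(U_\uparrow)\to1$. All unsaturated collinear states lie strictly below $E(\uparrow)$, because $J_{ij}>0$. Every $X\in U^+$ can be joined to one of them at a height at most $E(X)+B/2+2\delta$. Hence (\ref{chain}) gives, for some $c>0$ and every $\Phi$,
\[
\int_{U^+}\Phi^2d\mu\le e^{a(B+C\delta)}\mathcal E(\Phi)+e^{-ca}\|\Phi\|^2.
\]
Apply this to the probability density $\Phi_t=e^{t\mathcal L^*}\Phi_0$, for which $\|\Phi_t\|^2\le1/\mu(U_\uparrow)$ and $\mathcal E(\Phi_t)\le C/[t\mu(U_\uparrow)]$. By the Cauchy inequality, the squared probability of being in $U^+$ is at most $C[e^{a(B+C\delta)}/t+e^{-ca}]$.

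At times shorter than $e^{aB}$ by an exponential factor, the ensemble remains in $\mathcal C$ by (\ref{lower}). Moreover, $\mu(\mathcal C\setminus U_\uparrow)/\mu(U_\uparrow)\to0$, since $\mathcal C$ contains no other minimum. We thus have
\begin{equation}
\lim_{a\to\infty}\rho(e^{a\Gamma})=1\quad[\Gamma<B(\uparrow)],\qquad
\limsup_{a\to\infty}\rho(e^{a\Gamma})\le1-\frac2N\quad[\Gamma>B(\uparrow)].
\label{onset}
\end{equation}

\subsection{Reorientation rates}

To find the rates with their prefactors, we now let $\kappa$ depend on $a$ in such a way that
\begin{equation}
a\to\infty,\qquad a\kappa^3\to0.
\label{regime}
\end{equation}
The interaction energy in thermal units, $a\kappa$, and the reaction-field exponent, $a\kappa^2$, may both diverge. We integrate against an approximate solution of the adjoint equation, as in Ref.~\onlinecite{LS}, but build it from the one-particle problem. It is convenient to put $\epsilon=e^{-a\eta/12}$ and to write $\tilde O(x)$ for a quantity bounded by $xe^{o(a)}$.

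On a function of $z=z_i$ alone,
\begin{equation}
\mathcal L\chi=\frac1{2a}\left[(1-z^2)\chi'\right]'+(1-z^2)(z+b_i)\chi'+e_i\chi',
\label{one}
\end{equation}
where
\[
e_i=(1-z^2)(h_i-b_i)-z\,\mathbf u_i\cdot\mathbf f_i-\lambda^{-1}(\mathbf u_i\times\mathbf f_i)_z.
\]
The first two terms of (\ref{one}) form Brown's operator. We always have $e_i=O(\kappa)$, and $e_i=O(\kappa\|\mathbf u'\|)$ in $\mathcal T_i(\sigma)$. The same holds for $\mathcal L^*$.

Put $\ell=M(\kappa+a^{-1/2})$, where $M\to\infty$ so slowly that $M^2(a\kappa^3+\kappa+a^{-1/2})\to0$. Choose a smooth even function $\zeta$ that equals 1 on $[0,1]$ and decreases to 0 on $[1,2]$, vanishing beyond. For $\sigma_i=+$, define $\chi_i$ by
\begin{equation}
\chi_i'(z)=\frac{\zeta(z/\ell)\,e^{2aV(z)}}{Z_i\,(1-z^2)},\qquad
V(z)=\tfrac12p_i^2-\tfrac12(z+b_i)^2,
\end{equation}
with $\chi_i(-1)=0$ and $\chi_i(1)=1$. For $\sigma_i=-$, reflect $z_i$ and $b_i$, so that $z=\sigma_iz_i$ in both cases. The normalization is a Gaussian integral, and $1/Z_i=w_i^0[1+o(1)]$. Brown's operator maps $\chi_i$ to
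\begin{equation}
\frac{e^{2aV}}{2aZ_i}\,\frac{d}{dz}\zeta(z/\ell).
\label{image}
\end{equation}

Let $F_\sigma=\prod_i\chi_i$, which equals 1 on $U_\sigma$. The noises on different particles are independent, so $\mathcal L^*F_\sigma=\sum_i(\mathcal L^*\chi_i)\prod_{j\ne i}\chi_j$. Consider the $i$th term on the set
\[
Y_i=\{|z_i|\le2\ell,\ \ \sigma_jz_j\ge1-\eta\text{ for }j\ne i\}.
\]
On the rest of its support a second moment has $|z_j|<1-\eta$. Since $E=\|\mathbf u\|^2/2+o(1)$, that part has a weight $O(\epsilon^3e^{-a})$ relative to $\mu(U_\sigma)$, even after multiplication by the polynomially bounded factor $|\mathcal L^*\chi_i|$.

On $Y_i$, Eqs.~(\ref{split}) and (\ref{stiff}) place the weight of $\mathbf u'$ between two Gaussians with stiffnesses $1+O(\kappa)$. Both are concentrated at $\|\mathbf u'\|=O(\kappa+a^{-1/2})$. Since $a\kappa^3\to0$, both have the integral
\[
(\pi/a)^{N-1}\exp(a\kappa^2\mathbf u_i\cdot G_i\mathbf u_i)\,[1+o(1)].
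\]
We may put $|\mathbf u_i|=1$ here, because $a\kappa^2\ell^2\to0$. The average of the exponential over the azimuth of $\mathbf u_i$ is
\[
R_i=e^{a\kappa^2\alpha_i}I_0(a\kappa^2\beta_i),
\]
where $I_0$ is the modified Bessel function.

Similarly, $\mu(U_\sigma)=(\pi/a)^Ne^{-2aE(\sigma)}[1+o(1)]$. The density of $z$ on $Y_i$, relative to $\mu(U_\sigma)$, is therefore $2aR_ie^{-2aV}[1+o(1)]$. In its product with (\ref{image}) the potential cancels. This leaves the coefficient $R_i/Z_i$, which up to a factor $1+o(1)$ equals
\begin{equation}
w_i(\sigma)=w_i^0(\sigma)\,e^{a\kappa^2\alpha_i}I_0(a\kappa^2\beta_i).
\label{rate}
\end{equation}

The remainder $e_i\chi_i'$, which contains all the effects of precession, is negligible. The relative integral of its modulus over $Y_i$ is at most
\[
Cw_i\,a\ell\kappa(\kappa+a^{-1/2})\le Cw_iM(a\kappa^3+\kappa)=o(w_i).
\]
For any function $v$ with $0\le v\le1$, we arrive at
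\begin{equation}
\frac{\int v\,\mathcal L^*F_\sigma\,d\mu}{\mu(U_\sigma)}
=\sum_iw_i\left[\int\bar v_i(z)\,d\zeta(z/\ell)+o(1)\sup_{Y_i}v\right]+O(\epsilon^3e^{-a}),
\label{flux}
\end{equation}
where $\bar v_i(z)$ is the mean of $v$ on $Y_i$ at given $z$. The measure $d\zeta$ has mass $+1$ on $[-2\ell,-\ell]$ and mass $-1$ on $[\ell,2\ell]$. Note also that all the rates satisfy $w_i=e^{-a+o(a)}$.

\subsection{The relaxation law}

Our aim is to show that the numbers (\ref{rate}) govern the actual process at all times. We first establish three properties of the motion during the short time $t_0=\epsilon^{-3}$.

(i) \emph{From any initial configuration, with probability $1-O(\epsilon^3)$, the ensemble is in a well at time $t_0$, and every moment that started with $|z_j|\ge1-\eta$ has kept $|z_j|\ge1-2\eta$.}

By Eq.~(\ref{one}), the drift of each $z_j$ is $z_j(1-z_j^2)+O(\kappa+1/a)$, whatever the other moments do. For $\theta=C(a\kappa+a^{1/2})$ with $C$ large, this gives $\mathcal L\cosh\theta z\ge1$ on $|z|\le1-\eta/2$. The mean time to reach $|z|\ge1-\eta/2$ is thus at most $\cosh\theta=e^{o(a)}$. By repetition, failure to do so within $t_0$ has probability $O(\epsilon^3)$.

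Next, the function $\psi=e^{a(1-z^2)/2}$ satisfies
\[
\mathcal L\psi=a\psi\left[-\tfrac12z^2(1-z^2)+O(\kappa+1/a)\right]\le e^{o(a)}\qquad(|z|\ge1/2).
\]
A passage from $z'$ to a value $z''$ farther from the pole within time $t_0$ therefore has probability at most $[\psi(z')+t_0e^{o(a)}]/\psi(z'')$. This is $O(\epsilon^3)$ both from $1-\eta/2$ to $1-\eta$ and from $1-\eta$ to $1-2\eta$, which proves (i).

(ii) \emph{The distributions at time $t_0$ arising from two points of the same well differ by $O(\epsilon^3)$ in total variation.}

By (i), we may stop both trajectories when some $|z_j|$ falls below $1-2\eta$. Until then Eq.~(\ref{one}) gives $\mathcal L(a\|\mathbf u\|^2)\le-a\|\mathbf u\|^2+C$. After a time $\ln a$, two independent trajectories that have not been stopped thus lie in a fixed ball in the variables $\sqrt a\,\mathbf u$, except with probability at most $1/2$.

On any such ball the coefficients of $\mathcal L$ converge smoothly to those of a nondegenerate Ornstein-Uhlenbeck process. After a further unit time, the two distributions therefore share a part whose mass is bounded below, and the trajectories can be made to coincide with that probability. The time $t_0$ allows exponentially many attempts, which proves (ii).

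(iii) \emph{A moment that starts with $|z_j|\ge\ell$ has the same sign at time $t_0$ with probability $1-o(1)$.}

On $[\ell/2,1-\eta]$ the drift exceeds $c\ell$ for some $c>0$, so $\mathcal Le^{-2ac\ell z}\le0$. The probability of reaching $\ell/2$ before $1-\eta$ is then at most $e^{-ac\ell^2}\to0$, and (i) completes the proof.

Now let $v_t(X)$ be the probability that the signs of the $z_j$ at time $t$ form the state $\sigma'$, for a start at $X$. Let $K_t(\sigma,\sigma')$ be its quasiequilibrium average over $U_\sigma$. Up to $O(\epsilon^3)$, this average equals $\int F_\sigma v_t\,d\mu/\mu(U_\sigma)$. The time derivative of the latter expression is the left side of Eq.~(\ref{flux}) with $v=v_t$.

That side is always $\tilde O(e^{-a})$. Hence, with $t_1=\epsilon e^a$,
\begin{equation}
K_t=1+\tilde O(\epsilon)\qquad(t\le t_1),
\label{crude}
\end{equation}
where 1 is the unit matrix. By (i), (ii), and (\ref{crude}), for $2t_0\le t\le t_1$ the function $v_t(X)$ equals, up to $\tilde O(\epsilon)$, the probability of being in $U_{\sigma'}$ at time $t_0$.

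Take $\sigma'\ne\sigma$ and $X\in Y_i$. If $\sigma'\ne\sigma^i$, then $v_t=\tilde O(\epsilon)$ by (i). If $\sigma'=\sigma^i$, then by (iii) $v_t=1-o(1)$ for $z\le-\ell$ and $v_t=o(1)$ for $z\ge\ell$. We insert these values in Eq.~(\ref{flux}) and integrate up to $t_1$; the interval $t<2t_0$ contributes only $\tilde O(t_0e^{-a})$. The result is
\[
K_{t_1}(\sigma,\sigma^i)=t_1w_i(\sigma)[1+o(1)],
\]
while the other off-diagonal elements are $\tilde O(\epsilon^2)$. Consequently $K_{t_1}=e^{t_1\tilde Q}+\tilde O(\epsilon^2)$, where $\tilde Q$ generates a jump process with single reversals at rates $w_i[1+o(1)]$.

Properties (i) and (ii) also give
\begin{equation}
K_{t+t'}=K_tK_{t'}+O(\epsilon^3)\qquad(t,t'\ge t_0).
\label{markov}
\end{equation}
Therefore $K_{nt_1}=e^{nt_1\tilde Q}+o(1)$ for all $n\le\epsilon^{-3/2}$. By (i), (ii), and (\ref{crude}), the intermediate times add an error $o(1)$. At the last of these times, about $\epsilon^{-1/2}e^a$, the jump process has reached equilibrium from every state, because it has finitely many states and all its rates are $e^{-a+o(a)}$. Equation (\ref{markov}) then extends $K_t=e^{t\tilde Q}+o(1)$ to all later times.

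It remains to show that the small relative errors in the rates do not accumulate. Let $\bar Q$ have the rates $\sqrt{a/\pi}\,R_ie^{-ap_i^2}$. They obey detailed balance with the weights $e^{-2aE(\sigma)}$, so the eigenvalues of $\bar Q$ are real and nonpositive. Hence
\[
|\det(\omega-\bar Q)|\ge c\det(|\omega|-\bar Q)\qquad(|\arg\omega|\le3\pi/4),
\]
with $c>0$ depending only on $N$.

By the matrix-forest theorem,\cite{CA} the determinant and the cofactors of $\omega-\bar Q$ are polynomials in $\omega$ and the rates with nonnegative coefficients. Their degrees are at most $2^N$. For $\omega>0$, each cofactor is at most $\det(\omega-\bar Q)/\omega$, since $e^{t\bar Q}$ is a stochastic matrix. Changing the rates by factors $1+O(\delta)$ therefore changes the resolvent by $O(\delta/|\omega|)$ throughout the sector.

Inverting the Laplace transform along the two boundary rays, joined by an arc of radius $1/t$, shows that $e^{t\bar Q}$ changes by $O(\delta)$ uniformly in $t$. This applies both to $\tilde Q$ and to the generator $Q$ with the rates (\ref{rate}).

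We have proved that, \emph{in the limit (\ref{regime}) and for every $\lambda>0$,}
\begin{equation}
\sup_{t\ge0}\max_{\sigma,\sigma'}\left|K_t(\sigma,\sigma')-e^{tQ}(\sigma,\sigma')\right|\to0,\qquad
\sup_{t\ge0}|\rho(t)-\rho_Q(t)|\to0,
\label{law}
\end{equation}
\emph{where $\rho_Q$ is the magnetization of the jump process with the rates (\ref{rate}).}

\subsection{Comparison with earlier theories and discussion}

The factor $R_i$ depends neither on the damping nor on the state of the ensemble. The algorithm of Ref.~\onlinecite{DLT} can thus be corrected by multiplying each rate by a number computed once for each site. Far from the edges of a fully occupied array, $\alpha_i\to g$ and $\beta_i\to0$, so that $R_i=e^{ga\kappa^2}$.

The Bessel function describes broken axial symmetry, as it does for a single particle in a weak transverse field.\cite{Gar} The first term of the expansion $R_i=1+a\kappa^2\alpha_i+\cdots$ agrees with the transverse correction of Ref.~\onlinecite{JGP}, evaluated with the thermal tilts of the neighbors. That calculation requires $a\kappa\ll1$, whereas Eq.~(\ref{rate}) holds even when the correction is exponentially large.

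Equation (\ref{law}) also gives the range of validity of the local-field model. If $a\kappa^2\to0$, then $R_i\to1$ and that model is asymptotically exact. Conversely, let $R=\min_iR_i$ stay bounded away from 1, and put $W=\sum_iw_i(\uparrow)$. No rate exceeds its value in the saturated state, so the local-field model has $1-\rho\le2Wt/(NR)$. The probability of exactly one jump gives $1-\rho_Q\ge2Wte^{-Wt}/N$. At $Wt=\min(1,\frac12\ln R)$ the two laws differ by an amount bounded away from zero. Thus, \emph{within (\ref{regime}), the local-field relaxation law is asymptotically correct if and only if $a\kappa^2\to0$.}

We turn to the square ensembles of $(L+1)^2$ particles studied in Ref.~\onlinecite{DLT}, again at fixed $\kappa$. The mean-field rates are at most $C\sqrt a\,e^{-a(1-\xi)^2}$, so the mean-field magnetization obeys
\[
\rho_{mf}(e^{a\Gamma})\to1\quad\text{for}\quad\Gamma<(1-\xi)^2.
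\]
In the saturated finite ensemble $p_i=1-\xi+\kappa\Delta_i$, where $\Delta_i>0$ is the sum of $J_{ij}$ over the absent sites. Every local-field barrier therefore exceeds $(1-\xi)^2$, which is the origin of the delay reported in Ref.~\onlinecite{DLT}. The reaction field acts in the opposite direction and does not weaken as $L$ grows.

The sum $\Delta_i$ is smallest at the center, since a step toward the center replaces a row of neighbors by a nearer one. Comparison with an integral shows that the $8k$ sites on the square of half-side $k$ contribute $4\sqrt2/k^2$, with an error of at most $4/k^3$. At the center of an $n\times n$ block with odd $n$, it follows that
\begin{equation}
\Delta=\frac{8\sqrt2}n+O(n^{-2}),\qquad\Delta\le\frac{8\sqrt2}n+\frac8{n^2}.
\label{missing}
\end{equation}
For $\kappa\to0$ with $\kappa L$ fixed, Eq.~(\ref{barrier}) now gives
\begin{equation}
B(\uparrow)-(1-\xi)^2=\kappa^2\left[\frac{16\sqrt2}{\kappa L}-g+o(1)\right].
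\end{equation}
The sign changes at the temperature-independent size
\begin{equation}
L_*\simeq\frac{16\sqrt2}{g\kappa}\approx\frac{1.94}\kappa.
\end{equation}
By Eq.~(\ref{onset}), at low temperatures smaller ensembles begin to relax exponentially later than mean-field theory predicts, and larger ones exponentially earlier.

For the Co ensembles of Ref.~\onlinecite{DLT}, $\kappa=0.033937$ and $\xi=0.30657$. Corrections of relative order $\xi$ matter here, so we estimate the barrier directly. For $L\ge50$, a central site $i$ and its four nearest neighbors are all centers of $49\times49$ blocks. By Eq.~(\ref{missing}), they have $p_j\le p\equiv0.7014$.

Turn the central moment with $\mathbf u_i=u\mathbf e_x$. Set $\mathbf u_j=2\theta\mathbf u_i$ for the two neighbors along $x$ and $\mathbf u_j=-\theta\mathbf u_i$ for the two along $y$, where $0<\theta<0.05$. Then $\|\mathbf u'\|^2=10\theta^2u^2$ and $y_j\le0.502|\mathbf u_j|^2$ for the neighbors.

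In Eq.~(\ref{exact}), the in-plane interaction with the central moment equals $-10\kappa\theta u^2$, and that among the neighbors equals $(\sqrt2-\frac78)\kappa\theta^2u^2$. The products $y_jy_k$ contribute at most $1.01\kappa\|\mathbf u'\|^2$. The one-particle terms of the neighbors contribute at most $p\|\mathbf u'\|^2/2$, because
\[
2p_jy_j-y_j^2=p_j|\mathbf u_j|^2-(1-p_j)y_j^2.
\]
Adding these terms, we have
\[
E-E(\uparrow)\le py_i-\tfrac12y_i^2-10\kappa\theta u^2+5(p+2.2\kappa)\theta^2u^2.
\]
The choice $\theta=\kappa/(p+2.2\kappa)$ gives the profile (\ref{profile}) with $q=10\kappa^2/(p+2.2\kappa)>0.0148$. Hence
\begin{equation}
B(\uparrow)<0.4786<0.4808<(1-\xi)^2\qquad(L\ge50).
\end{equation}
Thus \emph{at sufficiently low temperatures, each of these ensembles has lost at least one moment at times $e^{a\Gamma}$ with $0.4786<\Gamma<0.4808$, while $\rho_{mf}$ still tends to 1.} This is distinct from the crossing at intermediate times found in Ref.~\onlinecite{DLT}, which takes place after the mean-field relaxation has begun.

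The barrier estimates are uniform in $N$, but the dynamical results are limits at fixed $N$, and we have not determined how low the temperature must be for a given sample. For the Co ensembles, Eq.~(\ref{rate}) gives bulk factors of about 1.5 at 300~K and 2.2 at 150~K. Since $\xi$ is not very small there, these values indicate only the size of the effect.

\section{Conclusions}

We have derived the slow relaxation of finite perpendicular nanoparticle ensembles from the coupled Landau-Lifshitz equations without freezing the neighbors of a reversing moment. For $\kappa\le1/28$ and any number of particles, the energy minima are the collinear states and the lowest passes are single reversals. The reaction field lowers every barrier, and the lowered barriers determine the low-temperature lifetimes at any damping.

For $a\kappa^3\to0$, the local-field rates must be multiplied by $e^{a\kappa^2\alpha_i}I_0(a\kappa^2\beta_i)$. The resulting jump process reproduces the relaxation law uniformly in time, while the uncorrected one does so only for $a\kappa^2\to0$. The correction also changes the role of finite size. Above a size of order $1/\kappa$, the reaction field outweighs the loss of dipolar field due to the boundary, and at low temperatures relaxation sets in exponentially earlier than in mean-field theory.

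\end{document}
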